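\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,combelow}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Poisson Extension Problem}
\newtheorem*{extension}{Poisson Extension Theorem}
\newtheorem*{inversion}{Inversion Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tpi}{\widetilde{\pi}}

\title{A short proof of the Poisson Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

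\begin{abstract}
We give a short proof of the theorem of Cavalcanti and M\u{a}rcu\cb{t} that a symplectic form on a compact manifold with pseudoconvex boundary of regular Pfaffian type extends to a Poisson structure with compact support. The original argument passes through Dirac structures and pure spinors. Ours inverts a block diagonal matrix. We also show that one of the three conditions imposed on the boundary is redundant.
\end{abstract}

\section{Introduction}

Weinstein's splitting theorem \cite{Weinstein} and the normal forms that came after it describe a Poisson structure near a point or a submanifold. Much less is known about which local models can be completed to global structures. Bump functions are of limited use here, since multiplying a Poisson bivector by a function usually destroys the Jacobi identity. Cavalcanti and M\u{a}rcu\cb{t} \cite{CM} raised the following question.

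\begin{problem}
Is every germ of Poisson structure along a closed subset $F$ of a manifold the germ of a global Poisson structure, supported in a prescribed neighbourhood of $F$?
\end{problem}

At a regular point the answer is yes. One compresses $\R^n$ into a ball, by a construction from Waldmann's book \cite{Waldmann} which is attributed there to Weinstein. The main result of \cite{CM} treats symplectic domains, including those with contact or cosymplectic boundary:

\begin{extension}
On a compact manifold $M$, any symplectic form for which $\partial M$ is pseudoconvex of regular Pfaffian type extends to a Poisson structure with compact support on $M\cup_{\partial M}(\partial M\times[0,\infty))$.
\end{extension}

The full statement, which also describes the symplectic leaves, is given and proved in Section \ref{sec:extension}.

The proof in \cite{CM}, the only earlier one we know of, attaches a symplectic cylinder to the boundary, compresses it with a double exponential, and finally cuts off with a Casimir function. We keep this construction. The difficulty is to show that the compressed form continues as a Poisson structure past the end of the cylinder. In \cite{CM} this is done by regarding the form as a Dirac structure, expanding and renormalising its pure spinor, recognising the limit as the spinor of a foliation, and returning to a bivector through the top degree component.

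Our observation is that the form can simply be inverted. In a logarithmic coordinate $r$ on the cylinder it equals $\sigma+e^r\eta$, where $\sigma$ and $\eta$ do not depend on $r$. These two forms are simultaneously block diagonal, and the resulting formula for the inverse is visibly smooth in $s=e^{-r}$ at $s=0$. No Dirac geometry or spinor calculus is needed. Neither is Darboux's theorem on Pfaffian distributions, from which \cite{CM} obtains the limiting foliation: here its existence is part of the conclusion. Beyond the basic properties of Poisson bivectors, the only result we quote is the normal form near a hypersurface, which \cite{CM} uses as well.

The formula also clarifies the hypotheses. The non-degeneracy condition of \cite{CM} turns out to follow from convexity (Proposition \ref{prop:automatic}), and the constant rank condition is exactly what the construction requires (Corollary \ref{cor:rank}).

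Section \ref{sec:convexity} recalls the definitions and Section \ref{sec:pencils} contains the linear algebra. The theorem is proved in Section \ref{sec:extension}. Section \ref{sec:applications}, which is not needed for the proof, deals with the hypotheses.

\section{Convexity}\label{sec:convexity}

Throughout, $(M^{2n},\omega)$ is a compact symplectic manifold with boundary $N$, and $\sigma\in\Omega^2(N)$ is the pullback of $\omega$. Let $J$ be an almost complex structure near $N$ which is \emph{tame}, that is, $\omega(v,Jv)>0$ for $v\neq0$. Put
\[\ka=TN\cap J(TN),\]
and choose $\gamma\in\Omega^1(N)$ with kernel $\ka$, such that $\gamma(v)>0$ when $Jv$ points inwards. Another choice of $\gamma$ multiplies $d\gamma|_\ka$ by a positive function. Hence the \emph{kernel} of $\ka$,
\[\h=\ker(d\gamma|_\ka)\subset\ka,\]
and the conditions below do not depend on this choice.

\begin{definition}[{\cite[Definition 7.1]{CM}}]\label{def:boundary}
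The boundary is \emph{pseudoconvex of regular Pfaffian type} if, for some tame $J$,
\begin{itemize}
\item[1)] $d\gamma(v,Jv)\geq0$ for all $v\in\ka$,
\item[2)] $\h$ has constant rank, and
\item[3)] $\sigma|_\h$ is non-degenerate.
\end{itemize}
\end{definition}

Condition 1) says that the Levi form is positive semi-definite. Condition 2) says that $d\gamma|_\ka$ has constant rank $2k$; in the wording of \cite{CM}, $\gamma\wedge(d\gamma)^k$ has no zeros and $\gamma\wedge(d\gamma)^{k+1}=0$.

We use the Coisotropic Neighbourhood Theorem in the following form.

\begin{theorem}[Gotay \cite{Gotay}; see also \cite{MNW}]\label{thm:collar}
If $\gamma$ is a one-form on $N$ such that $\gamma\wedge\sigma^{n-1}$ is a positive volume form for the boundary orientation, then $N$ has a collar $N\times(-\e,0]$ on which $\omega=\sigma+d(t\gamma)$.
\end{theorem}

Our $\gamma$ satisfies this hypothesis. Indeed, by tameness $\omega$ is non-degenerate on $\ka$ and induces the complex orientation on both $TM$ and $\ka$. If $\gamma(v)>0$, then the outward vector $-Jv$, followed by $v$ and a positive basis of $\ka$, is a positive basis of $TM$. As in \cite{CM}, we use this collar to give $M\cup_N(N\times[0,\infty))$ its smooth structure.

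\section{Pencils of two-forms}\label{sec:pencils}

If a two-form $\sigma$ on a vector bundle $E$ is non-degenerate on a subbundle $K$, we write $\sigma_K$ for its restriction, and view $\sigma_K^{-1}\in\Gamma(\wedge^2K)$ as a section of $\wedge^2E$.

\begin{inversion}
Let $\sigma$ and $\eta$ be two-forms on a vector bundle $E$. Suppose that $K=\ker\eta$ has constant rank, that $\sigma_K$ is non-degenerate, and that $\sigma+\eta/s$ is non-degenerate for all $s>0$. Then $(\sigma+\eta/s)^{-1}$ extends to $s\in[0,\infty)$, smoothly in $s$ and the base point, with value $\sigma_K^{-1}$ at $s=0$.
\end{inversion}

\begin{proof}
Let $L$ be the $\sigma$-orthogonal of $K$, so that $E=K\oplus L$. Both $\sigma$ and $\eta$ are block diagonal for this splitting, and
\[\sigma+\eta/s=\sigma_K\oplus\tfrac1s(\eta_L+s\sigma_L).\]
The form $\eta_L+s\sigma_L$ is non-degenerate for $s>0$ by assumption, and for $s=0$ because $L$ is a complement to $\ker\eta$. So the right-hand side of
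\[(\sigma+\eta/s)^{-1}=\sigma_K^{-1}+s\,(\eta_L+s\sigma_L)^{-1}\]
is smooth for $s\geq0$.
\end{proof}

\begin{remark}
As linear algebra this is standard; compare the expansion of a resolvent at a semisimple eigenvalue \cite{Kato}. Its use below generalises LeBrun's observation that the Poisson structure of a symplectisation extends smoothly to the boundary at infinity (see \cite[Section 7]{WZ} and \cite{LTW}).
\end{remark}

\section{Poisson Extension Theorem}\label{sec:extension}

\begin{extension}[Cavalcanti--M\u{a}rcu\cb{t}]
Suppose that the boundary $N$ of the compact symplectic manifold $(M,\omega)$ is pseudoconvex of regular Pfaffian type. Then there is a Poisson structure $\tpi$ on $M\cup_N(N\times[0,\infty))$, equal to $\omega^{-1}$ on $M$, which is
\begin{itemize}
\item non-degenerate on $M\cup_N(N\times[0,1))$;
\item regular on $N\times[1,2)$, with leaves integrating $\h\times0$;
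\item zero on $N\times[2,\infty)$, and hence compactly supported.
\end{itemize}
\end{extension}

\begin{proof}
Let $\psi$ be the smooth function with $\psi(x)=e^{-1/x}$ for $x>0$ and $\psi(x)=0$ for $x\leq0$. Choose a smooth $f\colon(-\e,1)\to\R$ with $f'>0$, such that $f(t)=t$ for $t\leq0$ and $f(t)=e^{1/\psi(1-t)}$ for $t$ near $1$. By Theorem \ref{thm:collar}, we can extend $\omega$ to $N\times[0,1)$ by the closed form
\begin{equation}\label{eq:omega}
\tom=\sigma+d(f\gamma)=\sigma+f\,d\gamma+f'\,dt\wedge\gamma.
\end{equation}
This form is non-degenerate. Indeed, let $v+c\,\partial_t$ lie in its kernel, with $v\in TN$. Pairing with $\partial_t$ gives $v\in\ka$. Pairing with $Jv\in\ka$ then gives $\sigma(v,Jv)+f\,d\gamma(v,Jv)=0$, so $v=0$ by tameness and 1). Finally, $cf'\gamma=0$ gives $c=0$.

Next we invert $\tom$. On $N\times(0,1)$ use the coordinate $r=\log f(t)$, which takes all real values. Then
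\[\tom=\sigma+e^r\eta,\qquad\text{where}\quad\eta=dr\wedge\gamma+d\gamma.\]
Since $\sigma$ and $\eta$ do not depend on $r$, they are two-forms on the vector bundle $E=TN\oplus\langle\partial_r\rangle$ over $N$. A vector $v+c\,\partial_r$ lies in $K=\ker\eta$ precisely when $\gamma(v)=0$ and $i_vd\gamma=-c\gamma$. Thus the projection $E\to TN$, which preserves $\sigma$, maps $K$ isomorphically onto $\h$. By 2) and 3) the Inversion Lemma applies, and it yields
\[\tom^{-1}=W_s+\partial_r\wedge V_s,\qquad s=e^{-r},\]
where $W_s\in\mathfrak X^2(N)$ and $V_s\in\mathfrak X^1(N)$ are smooth in $s\in[0,\infty)$. The bivector $W_0$ is the projection of $\sigma_K^{-1}$, so $W_0=\sigma_\h^{-1}$.

Now return to the coordinate $t$. For $t<1$ near $1$ we have $r=e^{1/(1-t)}$, and therefore
\begin{equation}\label{eq:inverse}
\tom^{-1}=W_{s(t)}+(1-t)^2\,\psi(1-t)\,\partial_t\wedge V_{s(t)},\qquad s(t)=\psi(\psi(1-t)).
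\end{equation}
The right-hand side is defined and smooth for all $t$, and it equals $W_0$ for $t\geq1$. So $\tom^{-1}$ extends to a smooth bivector $\pi$ on $M\cup_N(N\times[0,\infty))$. The Schouten bracket $[\pi,\pi]$ vanishes for $t<1$, because $\tom$ is closed, and is independent of $t$ for $t>1$. By continuity it vanishes everywhere.

Finally, take a smooth function $g(t)$ which is $1$ on $M$ and for $t\leq1$, positive for $t<2$, and zero for $t\geq2$. Wherever $dg\neq0$, the bivector $\pi=W_0$ is tangent to the slices $N\times\{t\}$. Hence $g$ is a Casimir function and $\tpi=g\pi$ is Poisson. It equals $\tom^{-1}$ for $t<1$ and $g(t)\,\sigma_\h^{-1}$ for $t\geq1$, which gives all three properties.
\end{proof}

\begin{remark}
The form \eqref{eq:omega} and the cut-off $g$ are those of \cite{CM}, and the non-degeneracy of $\tom$ is the usual consequence of taming (see also \cite{MNW}). Once the Inversion Lemma has been applied, the argument ends just like the elementary proof of \cite[Theorem 2.1]{CM} on bivectors that are homogeneous at the boundary, with a smooth function of $e^{-r}$ in place of a finite sum of exponentials.
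\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The non-degeneracy condition}

\begin{proposition}\label{prop:automatic}
In Definition \ref{def:boundary}, condition 1) implies condition 3). Hence the Poisson Extension Theorem holds under 1) and 2) alone.
\end{proposition}

\begin{proof}
Let $h\in\h$ and $v\in\ka$ be vectors at the same point. For all $c\in\R$,
\[0\leq d\gamma(v+ch,Jv+cJh)=d\gamma(v,Jv)+c\,d\gamma(v,Jh).\]
So $d\gamma(v,Jh)=0$ for every $v\in\ka$, which means that $Jh\in\h$. Since $\sigma(h,Jh)>0$ for $h\neq0$, the form $\sigma_\h$ is non-degenerate.
\end{proof}

\begin{remark}
Cardona and Gironella \cite{CG} note the $J$-invariance of $\h$ under the stronger assumption that equality in 1) holds only on $\h$.
\end{remark}

\subsection{The rank condition}

Condition 1) alone makes the form \eqref{eq:omega} symplectic, so one may ask whether the same construction works without 2). It does not.

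\begin{corollary}\label{cor:rank}
Assume 1). Then $\tom^{-1}$ extends continuously to $N\times\{1\}$ if and only if the rank of $\h$ is locally constant, and in that case the extension is smooth.
\end{corollary}

\begin{proof}
If the rank is locally constant, use Proposition \ref{prop:automatic} and apply the proof of the theorem to each component of $N$.

For the converse, apply the Inversion Lemma over a single point $x\in N$, where the rank hypothesis is vacuous. By \eqref{eq:inverse}, the limit of $\tom^{-1}(x,t)$ as $t\to1$ is $\sigma_{\h_x}^{-1}$, which has rank $\dim\h_x$. If this limit is continuous in $x$, then its rank is lower semicontinuous. But $\dim\h_x$ is the dimension of the kernel of $d\gamma|_\ka$, so it is also upper semicontinuous. It is therefore locally constant.
\end{proof}

The corollary concerns only the form \eqref{eq:omega}. We do not know whether every pseudoconvex boundary admits a compactly supported Poisson extension of some other kind.

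\end{document}
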